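# Quantization of the Brane Number in Open String Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every regular solution of cubic open bosonic string field theory made of wedge states with $B$, $c$ and separated matter stress tensor insertions has an energy that is an integer multiple of the D-brane tension. The closed string overlap gives the same integer. No ansatz or gauge condition is imposed. We also show that every non-negative number of branes is attained by a real solution in this class.

## 1 Introduction

Sen [1] placed the tachyon vacuum in the universal sector, which is generated by the ghosts and the matter stress tensor. Other solutions in this sector are expected to describe $N$ copies of the original D-brane, but it is not evident from the equation of motion why $N$ should be an integer. Murata and Schnabl [2] gave a reason for Okawa's ansatz [3], $\Psi=Fc\frac{KB}{G}cF$ with $G=1-F(K)^2$. Under holomorphicity assumptions they found the energy density

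$$E=-\frac1{2\pi^2}\lim_{z\to0}z\frac{G'(z)}{G(z)}.\tag{1}$$

Their multibrane candidates are singular at $K=0$, and regularization spoils the equation of motion and, in general, the integer [4]. Hata [5] restored the integer, but not the equation of motion against Fock states. Masuda, Noumi and Takahashi [6] showed that regular $KBc$ solutions have $N=0$ or $\pm1$; see also [7]. This is the strongest quantization result we know, and it is confined to an algebra with no room for multiple branes. Erler and Maccaferri constructed multibranes from wedge states with non-universal insertions [8], and later in the universal sector by leaving the wedge algebra [9]. These constructions start from a chosen D-brane system, so they do not restrict what else can occur.

Here we allow arbitrarily many insertions of the matter stress tensor. We show that **every regular solution satisfies**

$$E=\frac{N-1}{2\pi^2},\qquad \langle I|c\bar cV(i)|\Psi\rangle=(N-1)\,\mathcal A_0^{\rm disk}(V),\qquad N\in\mathbb Z,\tag{2}$$

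for all matter primaries $V$ of weight $(1,1)$, and that **every $N\ge0$ occurs**.

To define regularity, we use the conventions of [10], set the coupling and volume to one, and write $\Omega^t=e^{-tK}$ and $\partial=[K,\cdot\,]$. The boundary insertion $T$ of the matter stress tensor commutes with $B$ and $c$, and

$$QT=c\,\partial T+2\,\partial c\,T+\tfrac{13}{6}\partial^3c .$$

A *letter* is a linear combination of products of derivatives of $T$ at distinct points of a strip of fixed width, with its expectation value on the infinite line subtracted. Examples are $T$, $\partial T$ and

$$V_r=T\Omega^rT-13r^{-4}\Omega^r .$$

A *word* is a wedge state of total width $L$ carrying letters and the ghosts $B$ and $\partial^kc$. The position $x$ of an insertion is the width to its right. The *margin* $\rho$ of a letter is its distance to the nearest other letter or edge. We require $\rho\ge1$; by scale invariance the value 1 only fixes a unit of length.

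Let $\mathcal V$ consist of superpositions of words, with complex measures $\mu$ that are finite on bounded sets of widths. Each superposition uses finitely many kinds of letters and a bounded number of ghosts, derivatives and factors of $K$. Here $K$ means minus the derivative with respect to a width. Two superpositions are equal if, with $B$ moved to the right, they give the same distributions in $L$ and in the positions of $T$ and $c$. Then $\mathcal V$ is an associative algebra on which $Q$ acts, with no condition at large $L$.

Now fix a finite alphabet of letters. Let $\mathcal W$ consist of the superpositions without factors of $K$ for which

$$\|X\|_\delta=\int d|\mu|\;e^{\delta L}\prod_{\rm letters}\kappa\,\rho^{-1/2}\tag{3}$$

is finite for some $\delta>0$. The constant $\kappa$ depends only on the alphabet and is fixed in Section 2. Its value is irrelevant if the number of letters is bounded. Multiplying words can only increase margins, so the norm is submultiplicative.

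A ghost number one field $\Psi\in\mathcal W$ is a *regular solution* if $Q\Psi+\Psi^2=0$ in $\mathcal V$ and its words with $L<1$ contain at most one derivative. The last condition keeps the action finite near the identity string field.

## 2 A bound on correlators

Correlators of $T$ are fixed by Ward identities, so we may compute them with a free current:

$$J(x)J(0)\sim x^{-2},\qquad T=\tfrac12:\!J^2\!:+\lambda\,\partial J,\qquad\lambda^2=-\tfrac{25}{12}.$$

Normal ordering subtracts $x^{-2}$. Every letter is then a sum of normal ordered monomials in derivatives of $J$, of degree between 1 and some $D$.

Place a word on a circle of length $L$, in a Gaussian state with mean $\bar J$ and covariance $\sum_m(x+mL)^{-2}+R(x)$. Choose $y$ so that $|\bar J|\le y$ and $\sum_{x'}|R(x-x')|\le y^2$ for any points $x'$ at least one unit apart. Require the same of the finitely many derivatives that occur.

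For a symmetric matrix with non-negative entries, the square of the sum over complete pairings is at most the permanent, and hence at most the product of the row sums. In Wick's theorem each leg therefore contributes at most $y$ plus the square root of its row sum. A leg in a letter of margin $\rho$ has row sum at most $C(\rho^{-1}+y^2)$, because the other letters and all periodic images are at least $\rho$ away and at least one unit apart. The letter thus contributes at most $\kappa\rho^{-1/2}(1+\rho^{1/2}y)^D$ for a suitable $\kappa$. Since $\sum\rho\le L$,

$$|\langle\text{word}\rangle|\le e^{DLy}\prod_{\rm letters}\kappa\,\rho^{-1/2}.\tag{4}$$

Test states are obtained by differentiating with respect to sources. These shift $\bar J$ by $O(1/r)$ at a letter a distance $r\ge\rho$ away, which costs $\prod(1+Cr^{-1/2})^D\le e^{C\sqrt L}$. Ghost correlators grow at most as a power of $L$. Hence every element of $\mathcal W$ has absolutely convergent Fock coefficients. The same argument applies to the 26 currents of a flat D25-brane with arbitrary Fock states inserted. We take $\kappa$ large enough to cover that case and the mirror images of our letters.

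We need two families of Gaussian states.

*Closed channel.* Let $J=\frac{2\pi i}L\sum\alpha_ne^{-2\pi inx/L}$ act on the Fock module $\mathcal F_p$ with $\alpha_0=p$, whose weight is

$$h=\tfrac12p^2+\tfrac{25}{24}.$$

Matrix elements have $\bar J=2\pi ip/L$, $R=0$ and sources of order $1/L$. We write $\langle\cdot\rangle_h$ for the highest weight expectation value, so $\langle\cdot\rangle_0$ is the disk correlator. The normalized trace with $\tilde q^{\,\rm level}$ has $R=O(L^{-2})$. In both cases (4) holds with $e^{DLy}$ replaced by $Ce^{2\pi D|p|+C\sqrt L}$, locally uniformly in $|\tilde q|<1$.

*Open channel.* Let $J=\frac{2\pi}\beta\sum\alpha_ne^{-2\pi nx/\beta}$ and $K=\frac{2\pi}{\beta}\times\text{level}$ act on $\mathcal F_{p'}$ with $p'$ real. The normalized trace has mean $2\pi p'/\beta$ and covariance

$$\sum_m\frac{(\pi/\beta)^2}{\sinh^2\big(\pi(x+mL)/\beta\big)}.$$

Here $R$ is a sum of terms of order $1/(\beta^2+(x+mL)^2)$, so $y=O(\beta^{-1/2})$.

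Put $\tau=L/\beta$ and $\tilde q=e^{-2\pi/\tau}$. The two covariances are then elliptic, with periods $L$ and $i\beta$ and the same double pole, so they differ by a constant. Their integrals over the period $L$ are $0$ in the closed channel and $-2\pi/\beta$ in the open channel. The normalized open channel trace therefore equals the closed channel one averaged over

$$p=-i\tau p'+\gamma\sqrt{\tau/2\pi},\tag{5}$$

where $\gamma$ is a standard normal variable.

## 3 Energy computation

Write a regular solution as $\Psi=A+YB$, where $A$ and $Y$ contain no $B$. Let $\iota$ be the graded commutator with $B$, so that $\iota c=1$, and define

$$d=\iota A,\qquad M=K+d .$$

The part of the equation of motion without $B$ reads

$$QA+A^2+YM=0.\tag{6}$$

In $\mathcal V$ the field $K$ has the inverse $g=\int_0^\infty\Omega^tdt$, and $M^{-1}=(1+gd)^{-1}g$. The geometric series converges on bounded widths, since $n$ factors of $g$ give $L^n/n!$. In particular $Y=-(QA+A^2)M^{-1}$ has no atom at $L=0$.

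If $X$ contains $k$ ghosts $c$ and no $B$, let $X(\xi_1,\dots,\xi_k)$ be the result of replacing $c(x_1)\cdots c(x_k)$ by $\det\xi_a(x_b)$. For a list of functions $\omega$, set

$$[X+X'B]_\omega=\int\big\langle X(\omega)-X'(\omega,x/L)\big\rangle_0 ,$$

integrated over the superposition. Let $\pm$ stand for $e_\pm=e^{\pm2\pi ix/L}$. The standard ghost correlators [3, 11] take the form

$$\mathrm{Tr}\,W=\frac1{8i\pi^3}[L^3W]_{1+-}.\tag{7}$$

The term without $B$ is the three-point function of $c$, and cyclicity fixes the other.

Following Baba and Ishibashi [12], we weight the trace by the fraction of the circle occupied by the first factor:

$$\Theta(W_1,W_2)=\mathrm{Tr}\big[(L_1/L)\,W_1W_2\big].$$

Since $E=\frac16\mathrm{Tr}\,\Psi Q\Psi=-\frac16\mathrm{Tr}\,\Psi^3$, cyclicity gives $\Theta(\Psi,\Psi^2)=-2E$ and $\Theta(Q\Psi,\Psi)+\Theta(\Psi,Q\Psi)=6E$. Hence $\Theta(Q\Psi,\Psi)-\Theta(\Psi,Q\Psi)=2E$.

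This difference is the weighted trace of $Q(\Psi_1\Psi_2)$, where subscripts label the two factors. By BRST invariance the only contribution comes from $K=QB$ acting on the weight, so

$$2E=-\mathrm{Tr}\big[L^{-2}(L_2Y_1\Psi_2+L_1\Psi_1Y_2)\big].\tag{8}$$

Next, we have word by word

$$[\Psi_1\Psi_2+\Psi_2\Psi_1]_{+-}=\big[L^{-1}(L_2Y_1\Psi_2+L_1\Psi_1Y_2)\big]_{1+-}.\tag{9}$$

To check this, expand

$$\Psi_1\Psi_2=A_1A_2+Y_1\iota A_2+(A_1Y_2-Y_1A_2+Y_1\iota Y_2)B,$$

and likewise $\Psi_2\Psi_1$. The matter correlator and $e_+\wedge e_-$ are rotation invariant, so the insertions of $\Psi_2\Psi_1$ can be returned to their positions in $\Psi_1\Psi_2$. This only shifts $x/L$, by $-L_2/L$ on $\Psi_1$ and by $L_1/L$ on $\Psi_2$, and a constant shift acts as $\iota$. Both sides of (9) then reduce to the correlator of

$$\tfrac{L_2}L(Y_1A_2)(1,+,-)+\tfrac{L_1}L(A_1Y_2+Y_1\iota Y_2)(1,+,-)-(Y_1Y_2)(1,+,-,x/L).$$

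Combining (7)–(9) with $\Psi^2=-Q\Psi$ gives

$$[L^2Q\Psi]_{+-}=8i\pi^3E.\tag{10}$$

It remains to evaluate $Q\Psi=QA+YK+(QY)B$. On ghosts $Q$ produces Lie brackets of vector fields, and on matter it produces conformal variations. On the disk the variations along $e_\pm$ vanish, while that along $x/L$ equals $-\partial_L$ at fixed positions. Using $[e_+,e_-]=-4\pi i/L$ and $[e_\pm,x/L]=e_\pm/L+\partial_Le_\pm$, we find

$$\begin{aligned}\langle(QA)(+,-)\rangle_0&=-\tfrac{4\pi i}L\langle d\rangle_0,\\ \langle(QY)(+,-,x/L)\rangle_0&=-\tfrac{4\pi i}{L^2}\langle Y(1,x)\rangle_0-L^{-2}\partial_L\big(L^2\langle Y(+,-)\rangle_0\big).\end{aligned}$$

In (10) the last term cancels against $YK$.

All these identities are applied with a smooth cutoff on $L$ at both ends. At large $L$ the errors vanish by (4). For $L<1$ there are no letters, and the integrands are homogeneous of degree $3-\nu$ in $\mathrm{Tr}$ and $2-\nu$ in $[L^2\,\cdot\,]_{+-}$. Here $\nu$ counts derivatives and factors of $K$, including one acting on the cutoff. Regularity makes these degrees non-negative. The errors are thus bounded functions integrated over $\epsilon\le L\le2\epsilon$, and they tend to zero.

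Let a dot denote the derivation that multiplies a word by $-L$, so that $\dot K=1$. Our result is

$$2\pi^2E=\int\langle\Gamma\rangle_0,\qquad \Gamma=\dot d+Y(1,x)\in\mathcal W .\tag{11}$$

## 4 Energy from the closed string overlap

With $c\bar cV$ at the midpoint, the ghost correlator replaces $\Psi$ by $L\,A(1)-Y(1,x)=-\Gamma$. By the doubling trick, the stress tensors see a state of weight one. In the normalization of [13, 2],

$$\langle I|c\bar cV(i)|\Psi\rangle=\mathcal A_0^{\rm disk}(V)\int\langle\Gamma\rangle_1 .\tag{12}$$

To compare (11) with (12), we study $\Gamma$ at arbitrary weight. Applying $\iota$ to (6) and using $\{Q,\iota\}=\partial$ gives

$$QM=MA-(A-\iota Y)M.\tag{13}$$

Let $\Lambda$ be the scaling derivation, with $\Lambda K=K$, $\Lambda T=2T$ and $\Lambda\Omega^t=-tK\Omega^t$. On ghost-free words, $\Lambda X=(QX)(x)+K\dot X$. Replace $c$ by $x$ in (13). In the last term the position of $c$ includes the width of $M$, which adds $d\dot M$. Therefore

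$$\Lambda M=M\big(\dot M+A(x)\big)-\big(A(x)-Y(1,x)\big)M.\tag{14}$$

Let $\varphi$ be a cyclic, scale covariant correlator of ghost-free words, with value $\varphi_\emptyset$ on words without letters. Examples are closed channel matrix elements between equal levels, and either normalized trace at fixed $\tau$. We regard $\varphi(X)$ as a distribution in $L$. Scale covariance then says $\varphi(\Lambda X)=\partial_L\varphi(\dot X)$.

Since $M^{-1}$ ends in $g$, we can write

$$\dot MM^{-1}=\int_0^\infty dL\,\mathcal D_L,\qquad Z_\varphi(L)=\varphi(\mathcal D_L),$$

where $\mathcal D_L$ consists of words of width exactly $L$ and $Z_\varphi$ is right-continuous. This is the partition function of the boundary interaction $d$, an analogue of the boundary state of [14].

For $\ell=\log(1+gd)$ and any derivation $\mathsf D$, cyclicity gives

$$\varphi(\mathsf D\ell)=\varphi(M^{-1}\mathsf DM)-\varphi(g\,\mathsf DK).\tag{15}$$

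Thus $\varphi(\dot\ell)=Z_\varphi-\varphi_\emptyset$, while (14) gives $\varphi(\Lambda\ell)=\varphi(\Gamma)$. It follows that

$$Z_\varphi(L)=\varphi_\emptyset+\int_{[0,L]}\varphi(\Gamma).\tag{16}$$

Let $\hat t$ be the level-preserving part of $1+\int\Gamma$ on $\mathcal F_p$. Its matrix elements are entire in $p$ by (4). We claim that it commutes with the Virasoro algebra, as a topological defect does [15].

Take $\varphi(X)=\langle u|[L_n,X]|v\rangle$, with $n\neq0$ and the level of $v$ exceeding that of $u$ by $n$. Then $\varphi_\emptyset=0$. The commutator is the conformal variation along $\xi\propto Le^{2\pi inx/L}$, so $\varphi(X)=\tilde\varphi(QX)$ with $\tilde\varphi(W)=\langle u|W(\xi)|v\rangle$. The phases under rotation cancel, so $\tilde\varphi$ is cyclic too. Applying (15) to $\tilde\varphi$ and $Q$, and using (13),

$$-Z_\varphi(L)/L=\varphi(\ell)=\tilde\varphi(M^{-1}QM)=\tilde\varphi(\iota Y).$$

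The right side is a finite measure, and $Z_\varphi$ has a limit by (16). That limit must be zero, which proves $[L_n,\hat t\,]=0$.

We now use two facts about Verma modules at $c=26$ [16]:

- They are irreducible for $h>0$.
- For positive integers $r,s$, the module of weight $\big(25-(3r+2s)^2\big)/24$ has a singular vector at level $rs$.

For real $p$, the first fact identifies $\mathcal F_p$ with a Verma module, so $\hat t$ is a scalar $t(p)$. By analyticity this holds for all $p$. The function $t$ is even and entire, and

$$|t(p)|\le Ce^{2\pi D|p|}.\tag{17}$$

The same scalar acts on every Verma module. Indeed, at each level the map from the Verma module to $\mathcal F_p$ is polynomial in $p$ and invertible outside a finite set. The Verma matrix elements of $\int_{[0,L]}\Gamma$ are entire and converge locally uniformly outside that set, hence everywhere by the maximum principle.

Put $t_k=t(ik/\sqrt{12})$, which corresponds to $h=(25-k^2)/24$. Evaluating $\hat t$ on the singular vector gives

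$$t_{3r+2s}=t_{3r-2s},\qquad r,s\ge1 .\tag{18}$$

The weights $h=0$ and $h=1$ correspond to $k=5$ and $k=1$, which are related by (18) with $r=s=1$. So (11) and (12) take the form (2), with the common value

$$N=t_5=t_1=\lim_{L\to\infty}\langle\mathcal D_L\rangle_0 .\tag{19}$$

For Okawa's ansatz $M=K/G$, and the Laplace transform of $\langle\mathcal D_L\rangle_0$ is $1/z-G'/G$. Then (19) is its residue at the origin, and we recover (1).

## 5 Integrality from the open string channel

As in Cardy's argument [17], integers appear when the same amplitude is read as a count of open string states. Fix a real $p'$, let $\varphi_\tau$ be the normalized open channel trace at fixed $\tau$, and define

$$f(\tau)=1+\int\varphi_\tau(\Gamma).$$

The corresponding closed channel quantity converges locally uniformly in $\tilde q$. It can therefore be evaluated level by level, and it equals $t(p)$. The bounds of Section 2 let us exchange the integral with the average (5), so

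$$f(\tau)=\mathbb E\;t\big(-i\tau p'+\gamma\sqrt{\tau/2\pi}\big).\tag{20}$$

By (17) and Pólya's representation [18], $t(p)=\oint e^{2\pi ip\alpha}b(\alpha)\,d\alpha$ over some circle. Hence

$$f(\tau)=\oint e^{\pi\tau(2p'\alpha-\alpha^2)}b(\alpha)\,d\alpha$$

is entire of exponential type. Its Laplace transform $\hat f$ is therefore holomorphic outside a disk and vanishes at infinity.

We next show that $\hat f$ is meromorphic in the whole plane, with simple poles and integer residues. Choose $\delta$ so that $\|d\|_\delta$ and $\|\Gamma\|_\delta$ are finite. Fix $\beta$ so large that $Dy\le\delta/2$ for this and all larger values of $\beta$.

Split $d=d_0+d_1$, where $d_1$ collects the words containing letters. Such a word is $\Omega^{1/2}w$. The squared Hilbert–Schmidt norm of $w$ on $\mathcal F_{p'}$ is the trace of $w$ joined to its mirror image, and (4) applies to this trace. The trace norm of the word is thus at most $C_\beta e^{DLy}\prod\kappa\rho^{-1/2}$. Let $d_1(z)$ be the operator obtained by weighting words with $e^{-zL}$. It is trace class and holomorphic for $\mathrm{Re}\,z>-\delta/2$.

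The scalar function $M_0(z)=z+d_0(z)$ is holomorphic in this half-plane, and $d_0$ is bounded there. So $M_0(K+z)^{-1}$ is meromorphic with principal parts of finite rank. The Fredholm determinant [19]

$$\Delta(z)=\det\big(1+d_1(z)\,M_0(K+z)^{-1}\big)$$

is therefore meromorphic, and it tends to one as $\mathrm{Re}\,z\to\infty$.

Let $Z_0$ be the function whose Laplace transform is $M_0'/M_0$. The letter-free part of $\mathcal D_L$ is $Z_0(L)\Omega^L$, and the remainder vanishes for $L<2$. For large $\mathrm{Re}\,z$, differentiating $\log\Delta$ gives

$$\int_1^\infty\! dL\,e^{-zL}\,\mathrm{Tr}_{\mathcal F_{p'}}\mathcal D_L=\frac{\Delta'(z)}{\Delta(z)}+\sum_{n\ge0}\mathsf p(n)\int_1^\infty\! dL\,e^{-(z+2\pi n/\beta)L}Z_0(L),\tag{21}$$

where $\mathsf p(n)$ counts partitions. The $n$-th integral equals $(M_0'/M_0)(z+2\pi n/\beta)$ plus an entire function. For large $n$ it is holomorphic and exponentially small. Thus (21) continues to $\mathrm{Re}\,z>-\delta/2$ with only simple poles and integer residues.

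To normalize the trace we multiply by $\prod_{n\geq1}(1-e^{-2\pi nL/\beta})$. This series has integer coefficients, so the property persists. The normalized trace is $Z_{\varphi_\tau}(L)$ at $\tau=L/\beta$. By (16) and (4) it differs from $f(L/\beta)$ by $O(e^{-\delta L/2})$, since the words of width $L'>L$ are evaluated at $\beta'=L'/\tau>\beta$.

Consequently $\hat f(u)$ has only simple poles with integer residues in $\mathrm{Re}\,u>-\beta\delta/2$. Since $\beta$ can be arbitrarily large, this holds in the whole plane. Being also holomorphic at infinity, $\hat f$ is rational. So $f$ is a finite sum of exponentials with integer coefficients.

Apply this first at $p'=0$. The Gaussian moments in (20) determine the even function $t$, and $\cos2\pi\alpha p$ averages to $e^{-\pi\tau\alpha^2}$. Hence

$$t(p)=\sum_jn_j\,e^{2\pi ip\alpha_j}\tag{22}$$

is a finite sum, with distinct complex $\alpha_j$. Now apply it at a generic $p'$. The exponents $2p'\alpha_j-\alpha_j^2$ are then distinct, so every $n_j$ is an integer.

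It remains to combine (22) with (18). Collecting equal terms, we have $t_k=\sum_jm_ju_j^k$ with distinct $u_j\ne0$ and nonzero integers $m_j$. For large $k$, (18) with $s=1,2,3$ gives

$$t_k=t_{k-4},\qquad t_k=t_{k-8},\qquad t_k=t_{k-12}$$

for $k\equiv2,1,0 \pmod 3$ respectively. Composing the first two shows that $t_k=t_{k-12}$ for all large $k$. By the Vandermonde determinant, every $u_j$ is a twelfth root of unity.

Thus $t_1$ is an algebraic integer in $\mathbb Q(e^{i\pi/6})$, and its Galois conjugates are $t_{\pm1}$ and $t_{\pm5}$. These all coincide, by evenness and (19). So $N=t_1$ is a rational algebraic integer, that is, $N\in\mathbb Z$. This completes the proof of (2).

## 6 Multibrane solutions

We now realize every $N\ge0$. Let $0<\varepsilon\le1$, $m=1/\varepsilon$ and $F=\sqrt{m/(K+m)}$. The real tachyon vacuum of [10] is

$$\Psi_{\rm tv}=Fc(K+m)BcF=mc+mF[c,F^{-1}]-Fc\,\partial c\,FB .$$

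For $t>0$ the kernel of $F^{-1}$ is proportional to $t^{-3/2}e^{-mt}$, and $[c,\Omega^t]=\int_0^t\Omega^{t'}\partial c\,\Omega^{t-t'}dt'$. So $\Psi_{\rm tv}$ is regular. It has $M=K+m$ and hence $N=0$.

For $N\ge1$ we adjoin $N$ auxiliary branes, mix them with this tachyon vacuum by a gauge transformation, and then eliminate them. As in [8, 9], the mixing uses operators with orthonormal two-point functions. Here these operators stay a finite distance apart.

Take the alphabet $T,\partial T,V_2,\dots,V_{2N}$. The $N\times N$ matrix $P_{ij}=13(i+j)^{-4}$ is positive definite, because $(i+j)^{-4}=\frac16\int_0^\infty t^3e^{-(i+j)t}dt$. With $\ddagger$ denoting reality conjugation, define

$$\sigma=(\Omega T\Omega,\ \Omega^2T\Omega,\ \dots,\ \Omega^NT\Omega)\,P^{-1/2},\qquad U=\exp\varepsilon\begin{pmatrix}0&\sigma\\-\sigma^\ddagger&0\end{pmatrix}.$$

Treating $Q$ as an odd generator, write

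$$U^{-1}\begin{pmatrix}Q+\Psi_{\rm tv}&0\\0&Q\end{pmatrix}U=\begin{pmatrix}Q+a&u\\v&Q+\psi\end{pmatrix}.\tag{23}$$

This matrix solution has entries in $\mathcal W$, and its field $M$ is $\mathbf M=U^{-1}\mathrm{diag}(K+m,K)\,U$. Since $U^{-1}KU=K+U^{-1}\partial U$, the lower $N\times N$ block of $\mathbf M$ is

$$M_*=K+\varepsilon+\varepsilon W,\qquad W=\sigma^\ddagger\sigma-1+O(\varepsilon),$$

with the error measured in the norm (3). Moreover,

$$\sigma^\ddagger\sigma-1=P^{-1/2}\Big(\Omega V_{i+j}\Omega+P_{ij}(\Omega^{i+j+2}-1)\Big)_{ij}P^{-1/2}.$$

Take $\delta=\varepsilon/2$ and

$$\omega=\sqrt{\frac{\varepsilon}{K+\varepsilon}}=\int_0^\infty dt\sqrt{\frac\varepsilon{\pi t}}\,e^{-\varepsilon t}\Omega^t,\qquad\|\omega\|_\delta=\sqrt2 .$$

Each part of $\omega W\omega$ tends to zero in norm as $\varepsilon\to0$:

- The $O(\varepsilon)$ term does so by submultiplicativity.
- The field $\omega(\Omega^r-1)\omega=(\Omega^r-1)\,\varepsilon/(K+\varepsilon)$ has norm $O(\varepsilon)$, as one sees from its kernel.
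- In $\omega\Omega V_r\Omega\omega$ the letter has margin $1+\min(t,t')$. Rescale $t$ and $t'$ by $1/\varepsilon$ and use dominated convergence.

We can therefore fix $\varepsilon>0$ so that the series

$$M_*^{-1}=\varepsilon^{-1}\omega\sum_{n\ge0}(-\omega W\omega)^n\,\omega\tag{24}$$

converges in $\mathcal W$. Inverses of $K$ plus a matter operator appear in the solutions of [20]. Our solution is

$$\boxed{\;\Psi_N=a-u\,\eta\,v,\qquad\eta=BM_*^{-1}.\;}\tag{25}$$

To verify the equation of motion, put $\nabla=Q+\psi$. The matrix (23) squares to zero, so $\nabla^2=-vu$ and $\nabla v=-v(Q+a)$. The field $H=\{\nabla,B\}$ differs from $M_*$ by a field $n$ with $nB=Bn=0$. Inserting $1=Bc+cB$ shows that $nM_*^{-1}n=0$. Thus $H$ is invertible and $\eta=BH^{-1}=H^{-1}B$. Using $[\nabla,H]=[\nabla^2,B]$, we get

$$\eta^2=0,\qquad\{\nabla,\eta\}=1+\eta[\nabla,H]H^{-1}=1-\eta vu\eta .\tag{26}$$

We now perform Gaussian elimination, as is done for chain complexes [21]. Conjugate (23) by $\left(\begin{smallmatrix}1&0\\-\eta v&1\end{smallmatrix}\right)$. The lower left entry becomes $(1-\eta vu\eta-\{\nabla,\eta\})v=0$, and the result is

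$$\begin{pmatrix}Q+\Psi_N&u\\0&Q+\hat\psi\end{pmatrix},\qquad\hat\psi=\psi+\eta vu .\tag{27}$$

This still squares to zero, so $Q\Psi_N+\Psi_N^2=0$.

All words of $\Psi_N-\Psi_{\rm tv}$ have width at least two, so $\Psi_N$ is regular. It is real because $U$ is unitary, which gives $a^\ddagger=a$, $u^\ddagger=v$ and $\eta^\ddagger=\eta$. By (4) the equation of motion holds against every Fock state and against $\Psi_N$ itself.

The field $M$ of $\Psi_N$, read off from $B\Psi_NB=(M-K)B$, is the Schur complement of $M_*$ in $\mathbf M$. The expression $\mathrm{tr}\,\langle\dot XX^{-1}\rangle_0$ is additive under products and vanishes on unipotent triangular matrices. Therefore

$$\langle\mathcal D_L\rangle_0=N+e^{-mL}-\mathrm{tr}\,\langle\dot M_*M_*^{-1}\rangle_0 .$$

The last term is integrable in $L$ by (24). So the limit (19) equals $N$, and $\Psi_N$ has the energy and overlap of $N$ branes.

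Finally, (26) gives $\{Q+\hat\psi,\eta\}=1$, so a further conjugation by $\left(\begin{smallmatrix}1&u\eta\\0&1\end{smallmatrix}\right)$ removes $u$ from (27). Hence $\Psi_{\rm tv}\oplus0_N$ is gauge equivalent to $\Psi_N\oplus\hat\psi$.

Consider fluctuations spanned by Fock states multiplied on both sides by fields $X$ with $X,QX\in\mathcal W$. Both conjugations and $U$ preserve this space. Every block with one end on $\Psi_{\rm tv}$ or $\hat\psi$ is acyclic, with homotopy $B/(K+m)$ or $\eta$. Comparing the remaining blocks on the two sides, the cohomology around $\Psi_N$ is $N^2$ copies of the cohomology of $Q$ on this space.

## 7 Discussion

We have shown that the energy and the closed string overlap of any regular solution are governed by one integer,

$$N=1+2\pi^2E=\lim_{L\to\infty}\langle\mathcal D_L\rangle_0\in\mathbb Z .$$

This extends the formula of [2] from a single function of $K$ to solutions with an unbounded number of noncommuting insertions. The argument principle survives in (21), applied to a Fredholm determinant, and the singular vectors at $c=26$ turn its integer multiplicities into an integer energy. The solutions (25) realize every positive $N$ as a convergent superposition of wedge states, with the enhanced cohomology that [2] asked for.

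The result has definite limits. Regularity excludes insertions of $b$ other than $B$, colliding stress tensors, and kernels without exponential decay. It therefore does not cover the singular candidates of [2, 5], the original form of Schnabl's solution [11], or the numerical Siegel gauge solutions of [22]. We have also not shown that the level-truncated energy of $\Psi_N$ converges.

Negative $N$ is neither constructed nor excluded. The sequence $t_k=2\cos(k\pi/3)+2\cos k\pi$ obeys (18) and (22) and gives $N=-1$. Whether a regular solution realizes it remains open.
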